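# Broken trace orbits and the reduction of angular values in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction theorem of Beyn and Hüls says that a subspace transported by a linear difference equation approaches the orbit of a trace space, that is, a direct sum of subspaces of the spectral bundles. The estimate is not uniform in the subspace, and it does not determine the inner angular values. We prove a uniform, two-sided theorem. Every orbit in the Grassmannian is within a fixed $\ell^1$-distance of a *broken trace orbit*, and every broken trace orbit is within that distance of a true orbit. This expresses all eight angular values through trace spaces, in every dimension and without a uniformity hypothesis. The theorem holds for every dominated splitting and, with sublinear error, for Lyapunov regular systems. We also show that domination is necessary for a bounded error and that our bound on the number of breaks is optimal.

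## 1. Introduction

### 1.1 Setting

Consider $u_{n+1}=A_nu_n$, $n\ge0$, with $A_n\in GL(d,\mathbb R)$ and solution operator $\Phi(n,k)$. Fix $1\le s\le d-1$, and let $\mathcal G$ be the Grassmannian of $s$-dimensional subspaces of $\mathbb R^d$. For any subspace $V$ write $V_n=\Phi(n,0)V$.

The largest principal angle $\angle$ is a metric on $\mathcal G$. With $Q_V$ the orthogonal projection onto $V$, it satisfies (see [3, 5])
$$\sin\angle(V,V')=\max_{v\in V,\ \|v\|=1}\operatorname{dist}(v,V')=\|Q_V-Q_{V'}\|.$$

Put $\Sigma_{k,n}(V)=\sum_{j=k}^{n-1}\angle(V_j,V_{j+1})$. For $\mathcal X\subseteq\mathcal G$, with all suprema in $V$ taken over $\mathcal X$, define
$$
\begin{aligned}
\theta^+_{\rm out}(\mathcal X)&=\sup_V\limsup_n\tfrac1n\Sigma_{0,n}(V),&
\theta^-_{\rm out}(\mathcal X)&=\sup_V\liminf_n\tfrac1n\Sigma_{0,n}(V),\\
\theta^+_{\rm in}(\mathcal X)&=\limsup_n\tfrac1n\sup_V\Sigma_{0,n}(V),&
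\theta^-_{\rm in}(\mathcal X)&=\liminf_n\tfrac1n\sup_V\Sigma_{0,n}(V),\\
\Theta^+_{\rm out}(\mathcal X)&=\sup_V\lim_n\tfrac1n\sup_k\Sigma_{k,k+n}(V),&
\Theta^-_{\rm out}(\mathcal X)&=\sup_V\lim_n\tfrac1n\inf_k\Sigma_{k,k+n}(V),\\
\Theta^+_{\rm in}(\mathcal X)&=\lim_n\tfrac1n\sup_V\sup_k\Sigma_{k,k+n}(V),&
\Theta^-_{\rm in}(\mathcal X)&=\liminf_n\tfrac1n\sup_V\inf_k\Sigma_{k,k+n}(V).
\end{aligned}
$$
For $\mathcal X=\mathcal G$ these are the outer, inner, uniform outer and uniform inner *angular values* of Beyn, Froyland and Hüls [1].

Fix a splitting $\mathbb R^d=W^1\oplus\dots\oplus W^\ell$ into $\ell\ge2$ nonzero subspaces, with projections $P_i$. Smaller indices will correspond to faster growth. A subspace $U$ is *graded* if $U=\bigoplus_i(U\cap W^i)$. The graded elements of $\mathcal G$ are the *trace spaces*, and they form a set $\mathcal D$. The *trace* of $V\in\mathcal G$ is
$$\mathcal T(V)=\bigoplus_iP_i(V\cap W^{\ge i})\in\mathcal D,\qquad W^{\ge i}=W^i\oplus\dots\oplus W^\ell .$$
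We say that an angular value *reduces* if it is the same for $\mathcal X=\mathcal D$ as for $\mathcal X=\mathcal G$.

### 1.2 Previous results

Suppose that $A_n^{\pm1}$ are bounded and that the $W^i_n$ are the bundles of the dichotomy (Sacker–Sell) spectrum. Beyn and Hüls [2] proved the following.

* For each $V$, $\angle(V_n,\mathcal T(V)_n)\le C(V)q^n$ with $q<1$. This is their main reduction theorem [2, Thm 3.4]. See [5, §3.1] for a correction of the rate.
* The four outer values reduce [2, Thms 3.6, 3.8].
* For $s=1$, $\Theta^+_{\rm in}$ reduces [2, Thm 3.8]. For $s=1$, $\theta^+_{\rm in}$ also reduces, provided that $\theta^+_{\rm in}$ and $\Theta^+_{\rm in}$ agree on the lines of each bundle [2, Thm 3.7].

They state in [2, §3.3] that they have no comparable result for inner values in general dimension. Their later work [4] applies the reduction to the outer angular spectrum. The recent paper [5] makes $C(V)$ explicit when $s=\dim(W^1\oplus\dots\oplus W^j)$ and $V$ is transversal to $W^{\ge j+1}$. That constant blows up as transversality is lost. The same paper describes the variants other than the outer one as "more difficult to access theoretically and extremely costly to compute numerically".

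There is also a qualitative background. For linear flows over a compact base, sets of trace spaces are the Morse sets of the induced flow on the Grassmann bundle [6, 7]. For constant diagonal flows, orbits stay $\varepsilon$-close to invariant subspaces outside boundedly many bounded time intervals; see [8] and [9, Prop. 2.2]. Such a flow fixes every trace space. In our setting the dynamics inside the bundles is arbitrary, and it may separate nearby trace spaces faster than other subspaces approach $\mathcal D$. Closeness to $\mathcal D$ therefore does not by itself give closeness to an orbit in $\mathcal D$.

### 1.3 What is new

Theorem 1 replaces [2, Thm 3.4] by an estimate that is uniform over $\mathcal G$, adds a converse, and weakens the hypothesis. Theorem 2 treats all eight angular values for every $s$. Its exact formula for $\theta^\pm_{\rm in}$ is, to my knowledge, new even for $s=1$. Theorems 3 and 4 show that Theorem 1 is sharp in two respects.

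The idea of breaking and gluing orbits is borrowed from Morse theory, and trace spaces are from [2]. The proof of Theorem 1 uses only linear algebra.

## 2. Results

### 2.1 Hypotheses

Let $K\ge1$, $0<q<1$ and $N\in\mathbb N\cup\{\infty\}$. The splitting is *$(K,q)$-separated on $[0,N]$* if, for all integers $0\le k\le n\le N$,
$$\|\Phi(n,0)P_i\Phi(0,n)\|\le K\quad\text{for all }i,\tag{1}$$
$$D_{ij}(k,n):=\big\|\Phi(n,k)|_{W^j_k}\big\|\,\big\|\Phi(k,n)|_{W^i_n}\big\|\le Kq^{n-k}\quad\text{for all }i<j.\tag{2}$$
It is *dominated* if this holds with $N=\infty$. It is *tempered* if this holds for a fixed $q$ and every finite $N$, with constants $K_N$ satisfying $\log K_N=o(N)$. We do not assume that $A_n^{\pm1}$ are bounded unless we say so.

The bundles of the dichotomy spectrum $\bigcup_i[\sigma_i^-,\sigma_i^+]$ are dominated for every $q<1$ with $q>\max_i\sigma_{i+1}^+/\sigma_i^-$. This follows directly from the dichotomy estimates [5, §3.1]. Domination is more general. For example, let $A_n=c_n\operatorname{diag}(2,1)$, where $c_n\in\{1,2\}$ has arbitrarily long runs of both values. The coordinate splitting is dominated, but the dichotomy spectrum is the single interval $[1,4]$.

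Lyapunov regular systems give tempered splittings. Regularity means that there is a basis $v_1,\dots,v_d$ with finite limits $\chi_a=\lim\frac1n\log\|\Phi(n,0)v_a\|$ such that $\frac1n\log|\det\Phi(n,0)|\to\sum_a\chi_a$. Let $\lambda_1>\dots>\lambda_\ell$ be the distinct exponents, and let $W^i=\operatorname{span}\{v_a:\chi_a=\lambda_i\}$.

To see that this splitting is tempered, let $B_n$ have columns $e^{-n\chi_a}\Phi(n,0)v_a$. Then $\|B_n\|$ and $|\det B_n|$ are $e^{o(n)}$. By Cramer's rule, so is $\|B_n^{-1}\|$. Since
$$\Phi(n,k)=B_n\operatorname{diag}(e^{(n-k)\chi_a})B_k^{-1},$$
(1) and (2) hold with $q=\max_ie^{\lambda_{i+1}-\lambda_i}$ and $K_N=\max_{n\le N}(\|B_n\|\|B_n^{-1}\|)^2$. By Oseledets' theorem [10], almost every realization of an ergodic cocycle with $\log^+\|A^{\pm1}\|$ integrable is regular.

### 2.2 Broken trace orbits

An *exchange* $U\to U'$ is a pair of trace spaces
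$$U=H\oplus\mathbb Rx,\qquad U'=H\oplus\mathbb Ry,\qquad H\text{ graded},\quad x\in W^j,\quad y\in W^i,\quad i<j.$$
Thus one direction is replaced by a faster one.

A *broken trace orbit* $Z$ consists of exchanges $U^0\to U^1\to\dots\to U^m$, with $m\ge0$, and integer times $0=t_0\le t_1\le\dots\le t_m$. Equal times are allowed. Put $t_{m+1}=\infty$, let $r(n)$ be the index $r$ with $t_r\le n<t_{r+1}$, and set
$$Z_n=\Phi(n,0)U^{r(n)}.$$

The *weight* of a graded space is $w(U)=\sum_ii\dim(U\cap W^i)$. Each exchange lowers it by at least one. Let $\iota(1)\le\dots\le\iota(d)$ list each index $i$ exactly $\dim W^i$ times. The difference between the largest and the smallest weight on $\mathcal D$ is
$$m_*=\sum_{a=1}^s\big(\iota(d-s+a)-\iota(a)\big),\qquad1\le m_*\le s(d-s).$$
Hence every broken trace orbit has $m\le m_*$.

### 2.3 The theorems

**Theorem 1 (uniform two-sided reduction).** *Let the splitting be $(K,q)$-separated on $[0,N]$, where $N\le\infty$. Put*
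$$\kappa=\ell K,\qquad\Delta=\frac{8(m_*+1)(m_*+2)\log\kappa}{1-q}.$$

*(a) For every $V\in\mathcal G$ there is a broken trace orbit $Z$ with $U^m=\mathcal T(V)$ such that*
$$\angle(V_n,Z_n)\le\frac{\pi}{2q}\,\kappa^{m_*+2}\sum_{r=0}^mq^{|n-t_r|}\qquad(0\le n\le N).\tag{3}$$

*(b) For every broken trace orbit $Z$ there is $V\in\mathcal G$ satisfying (3).*

*In both cases*
$$\sum_{n=0}^N\angle(V_n,Z_n)\le\Delta.\tag{4}$$

For $N=\infty$ and $n\ge t_m$, part (a) gives $\angle(V_n,\mathcal T(V)_n)\le Cq^{n-t_m}$ with $C$ independent of $V$. This contains [2, Thm 3.4] with its corrected rate.

For a broken trace orbit define
$$\Sigma_{k,n}(Z)=\sum_{j=k}^{n-1}\angle(Z_j,A_jZ_j),\qquad M_N=\sup_Z\Sigma_{0,N}(Z).$$
The jumps are not counted, so these quantities involve only angles along orbits of trace spaces.

**Theorem 2 (all angular values, for every $s$).**

*(a) If the splitting is $(K,q)$-separated on $[0,N]$ with $N<\infty$, then*
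$$\Big|\max_{V\in\mathcal G}\Sigma_{0,N}(V)-M_N\Big|\le3\Delta.$$

*(b) If the splitting is tempered, then*
$$\theta^+_{\rm in}(\mathcal G)=\limsup_{N\to\infty}\frac{M_N}N,\qquad\theta^-_{\rm in}(\mathcal G)=\liminf_{N\to\infty}\frac{M_N}N,$$
*and the five values $\theta^\pm_{\rm out}$, $\Theta^\pm_{\rm out}$, $\Theta^-_{\rm in}$ reduce.*

*(c) If the splitting is dominated, then $\Theta^+_{\rm in}$ reduces as well.*

*(d) If the splitting is tempered, then $\theta^+_{\rm in}$ reduces under either of the following conditions:*

* *$\theta^+_{\rm in}(\mathcal D)=\Theta^+_{\rm in}(\mathcal D)$;*
* *$\frac1n\Sigma_{0,n}(U)$ converges uniformly in $U\in\mathcal D$.*

For $s=1$, the hypothesis of [2, Thm 3.7] implies the first condition in (d). A uniform Cauchy condition of the second kind is used in [4] to study finite-time spectra.

**Theorem 3 (domination is necessary).** *Let $A_n^{\pm1}$ be bounded, and let (1) hold for all $n$. Suppose that for one value of $s$ there is $B<\infty$ such that every $V\in\mathcal G$ admits a broken trace orbit $Z$ with $\sum_{n\ge0}\angle(V_n,Z_n)\le B$. Then the splitting is dominated.*

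**Theorem 4 (all $m_*$ exchanges are needed).** *For every $s$ and every choice of the dimensions $\dim W^i$, there is a system with $A_n^{\pm1}$ bounded, with dichotomy spectrum $\{2^{-1},\dots,2^{-\ell}\}$ and spectral bundles $W^i_n$, such that*
$$\limsup_{N\to\infty}\frac1N\sup_{Z:\ m<m_*}\Sigma_{0,N}(Z)<\theta^+_{\rm in}(\mathcal G).$$

In particular, $\theta^+_{\rm in}$ does not reduce in general, and the uniformity hypothesis of [2, Thm 3.7] cannot simply be deleted.

## 3. Proof of Theorem 1

### 3.1 Moving inner products

We keep subspaces fixed and let the inner product move:
$$\langle v,v'\rangle_n=\sum_i\big\langle\Phi(n,0)P_iv,\ \Phi(n,0)P_iv'\big\rangle.$$
The $W^i$ are mutually orthogonal for every $n$. Write $|\cdot|_n$ for the associated vector and operator norms. Write $\delta_n(V,V')$ for the sine of the largest principal angle in this inner product. It is a metric on $\mathcal G$.

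By (1), $\ell^{-1/2}\|\Phi(n,0)v\|\le|v|_n\le\ell^{1/2}K\|\Phi(n,0)v\|$. Therefore
$$\kappa^{-1}\delta_n(V,V')\le\sin\angle(V_n,V'_n)\le\kappa\,\delta_n(V,V').\tag{5}$$
Also, for $V,V'\in\mathcal G$ and any operator $F$,
$$V'=(I+F)V\quad\Longrightarrow\quad\delta_n(V,V')\le|F|_n.\tag{6}$$

Let $\mathfrak n^-$ be the space of operators that map each $W^i$ into $W^{>i}=\bigoplus_{j>i}W^j$. Let $\mathfrak n^+$ be the space of operators that map each $W^j$ into $\bigoplus_{i<j}W^i$. All these operators are nilpotent. For $0\le k\le n\le N$,
$$|S|_n\le\kappa q^{n-k}|S|_k\quad(S\in\mathfrak n^-),\qquad|T|_k\le\kappa q^{n-k}|T|_n\quad(T\in\mathfrak n^+).\tag{7}$$
Indeed, for $i<j$ the definition of $D_{ij}$ gives
$$|P_jSP_i|_n\le D_{ij}(k,n)|S|_k,\qquad|P_iTP_j|_k\le D_{ij}(k,n)|T|_n.$$
The norm of an $\ell\times\ell$ block operator is at most $\ell$ times its largest block norm, so (7) follows from (2).

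### 3.2 Two lemmas of linear algebra

In this subsection fix any inner product for which the $W^i$ are orthogonal. If $U$ is graded, then so is $U^\perp$, and $Q_U$ commutes with every $P_i$.

The *leading term* of a vector $v\ne0$ is its nonzero component $P_iv$ of smallest index. The space $\mathcal T(V)$ is the span of the leading terms of vectors in $V$. Its dimension is $s$, because $P_i(V\cap W^{\ge i})\cong(V\cap W^{\ge i})/(V\cap W^{>i})$.

**Lemma 5.** *Let $V\in\mathcal G$ and $U=\mathcal T(V)$. There is $G\in\mathfrak n^-$ with $G=(I-Q_U)GQ_U$ and $V=(I+G)U$. The sine of the largest principal angle between $V$ and $U$ is $|G|/\sqrt{1+|G|^2}$.*

*Proof.* For $0\ne v\in V$, the leading term of $v$ lies in $U$. Hence $Q_Uv$ has the same leading term as $v$. So $Q_U:V\to U$ is injective, and therefore bijective. Write its inverse as $u\mapsto u+Gu$ with $Gu\in U^\perp$, and set $G=0$ on $U^\perp$.

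If $0\neq u\in U\cap W^i$, then $u+Gu$ has leading term $u$. Thus $Gu\in W^{>i}$, and $G\in\mathfrak n^-$. The last claim follows from $\operatorname{dist}(u+Gu,U)=|Gu|$ and $|u+Gu|^2=|u|^2+|Gu|^2$. ∎

The next lemma is the key step. If $V$ is far from its trace, a bounded operator in $\mathfrak n^+$ undoes exactly one exchange.

**Lemma 6.** *In Lemma 5, suppose that $|G|\ge1$. Then there is $T\in\mathfrak n^+$ with $|T|\le\sqrt{2\ell}$ such that $V'=(I+T)V$ satisfies $\mathcal T(V')\to U$.*

*Proof.* Choose $i$ so that the restriction of $G$ to $U\cap W^i$ has norm $\sigma\ge|G|/\sqrt\ell$. Choose a unit vector $y\in U\cap W^i$ with $|Gy|=\sigma$. The space $H=U\cap y^\perp$ is graded. Since $y$ is a singular vector of the restriction,
$$\langle Gh,Gy\rangle=0\qquad(h\in H\cap W^i).\tag{8}$$

With $P_{>i}=\sum_{j>i}P_j$, put
$$z=\sigma^{-2}Gy,\qquad\xi=z-P_{>i}G^*z,\qquad Tv=-\langle v,\xi\rangle y.$$
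We have $\xi\in W^{>i}$ and $y\in W^i$, so $T\in\mathfrak n^+$. In particular $I+T$ is invertible. Since $z\in U^\perp$ and $P_{>i}G^*z\in U$,
$$|T|^2=|\xi|^2\le\frac{1+|G|^2}{\sigma^2}\le2\ell.$$

For $u\in U$, the same orthogonality gives
$$\langle u+Gu,\xi\rangle=\langle Gu,z\rangle-\langle u,P_{>i}G^*z\rangle=\langle G(u-P_{>i}u),z\rangle.\tag{9}$$
We now read off leading terms in $V'$. Let $0\ne h\in H\cap W^k$.

* If $k>i$, then (9) vanishes for $u=h$. If $k=i$, it vanishes by (8). In both cases $h+Gh\in V'$, with leading term $h$.
* If $k<i$, then $(I+T)(h+Gh)$ differs from $h+Gh$ by a multiple of $y\in W^i$. Its leading term is again $h$.

Thus $H\subseteq\mathcal T(V')$.

For $u=y$, (9) equals $1$, so $(I+T)(y+Gy)=Gy\in V'$. Let $x$ be the leading term of $Gy$. Then $x\in W^j$ for some $j>i$. Also $x\in U^\perp$, because $U^\perp$ is graded. Counting dimensions gives $\mathcal T(V')=H\oplus\mathbb Rx$. Since $U=H\oplus\mathbb Ry$, this is the required exchange. ∎

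### 3.3 Proof of (a)

We construct $Z$ with $U^m=\mathcal T(V)$ and
$$\delta_n(V,U^{r(n)})\le\frac{\kappa^2}q\sum_{r=0}^mq^{|n-t_r|}\qquad(0\le n\le N).\tag{10}$$
By (5), the inequality $\alpha\le\frac\pi2\sin\alpha$ on $[0,\frac\pi2]$, and $m_*\ge1$, this implies (3).

We use downward induction on the weight of $U=\mathcal T(V)$. Assume the claim for all subspaces whose trace has larger weight. For the maximal weight this assumption is vacuous.

Let $G_n$ be the operator of Lemma 5 for $\langle\cdot,\cdot\rangle_n$. Let $t$ be the least $n\in[0,N]$ with $|G_n|_n\le1$. If there is none, put $t=N+1$. When $N=\infty$, such an $n$ exists: (6) and (7) give $\delta_n(V,U)\le\kappa q^n|G_0|_0\to0$, so $|G_n|_n\to0$ by Lemma 5.

For $t\le n\le N$, (6) and (7) give
$$\delta_n(V,U)\le|G_t|_n\le\kappa q^{n-t}.\tag{11}$$
If $t=0$, take $m=0$ and $U^0=U$. Then (11) proves (10).

Suppose $t\ge1$. Then $|G_{t-1}|_{t-1}>1$. Apply Lemma 6 with $\langle\cdot,\cdot\rangle_{t-1}$ to obtain $V'=(I+T)V$. Since $\sqrt{2\ell}\le\ell\le\kappa$, (6) and (7) give
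$$\delta_n(V,V')\le|T|_n\le\kappa^2q^{t-1-n}\qquad(0\le n<t).\tag{12}$$

The trace of $V'$ has larger weight than $U$. By induction, $V'$ satisfies (10) for some chain $U^0\to\dots\to U^{m-1}=\mathcal T(V')$ with times $t'_0,\dots,t'_{m-1}$. Append the exchange $U^{m-1}\to U^m:=U$, and set
$$t_r=\min(t'_r,t)\quad(r<m),\qquad t_m=t.$$

For $n\ge t$ we have $r(n)=m$, and (10) follows from (11). For $n<t$, the index $r(n)$ is the same as for the old times, and $|n-t_r|\le|n-t'_r|$ for all $r<m$. Adding (12) to the estimate for $V'$ proves (10). ∎

### 3.4 Proof of (b)

Exchanges after time $N$ do not affect $Z_0,\dots,Z_N$. We discard them and assume $t_m\le N$. Write
$$U^{r-1}=H^r\oplus\mathbb Rx_r,\qquad U^r=H^r\oplus\mathbb Ry_r$$
as in the definition of an exchange. We may take $x_r$ and $y_r$ to be unit vectors orthogonal to $H^r$ for $\langle\cdot,\cdot\rangle_{t_r}$. Since $H^r$ is graded, this normalization keeps each of them in its own summand of the splitting.

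Let $Q_r$ be the orthogonal projection onto $H^r$ for that inner product. Define
$$X_rv=\langle v,y_r\rangle_{t_r}x_r,\qquad Y_rv=\langle v,x_r\rangle_{t_r}y_r,\qquad L_r=Q_r+X_r,\qquad R_r=Q_r+Y_r.$$
These operators have the following properties.

* All four have $|\cdot|_{t_r}$-norm one.
* $X_r\in\mathfrak n^-$ and $Y_r\in\mathfrak n^+$. Moreover $\mathfrak n^-L_r\subseteq\mathfrak n^-$ and $\mathfrak n^+R_r\subseteq\mathfrak n^+$.
* $R_r$ maps $U^{r-1}$ bijectively onto $U^r$, and $L_r$ gives the inverse map.

For $u_0\in U^0$, define $u_r=R_ru_{r-1}\in U^r$. If $u_{r-1}=h+\lambda x_r$ with $h\in H^r$, then $u_r=h+\lambda y_r$. Hence
$$u_r+X_ru_r=u_{r-1}+Y_ru_{r-1}.$$
It follows that the vector
$$v=u_p+\sum_{1\le r\le p}X_ru_r+\sum_{p<r\le m}Y_ru_{r-1}$$
does not depend on $p\in\{0,\dots,m\}$. Let $V$ be the image of the linear map $u_0\mapsto v$. For every $p$ we then have $V=(I+F_p)U^p$, where
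$$F_p=\sum_{1\le r\le p}X_rL_{r+1}\cdots L_p+\sum_{p<r\le m}Y_rR_{r-1}\cdots R_{p+1}.$$
Empty products are the identity. Since $F_m\in\mathfrak n^-$, the map $I+F_m$ is invertible. So $\dim V=s$.

Fix $n\le N$ and let $p=r(n)$.

For $r\le p$ we have $t_r\le\dots\le t_p\le n$. Start with $|X_r|_{t_r}=1$. Pass to time $t_{r+1}$ by (7), and multiply on the right by $L_{r+1}$, which has norm one at that time. The product remains in $\mathfrak n^-$. Continuing up to $t_p$, and finally passing to time $n$, gives
$$|X_rL_{r+1}\cdots L_p|_n\le\kappa^{p-r+1}q^{n-t_r}.$$

For $r>p$ we have $t_r\ge\dots\ge t_{p+1}>n$. The same argument in $\mathfrak n^+$, going backwards in time, gives
$$|Y_rR_{r-1}\cdots R_{p+1}|_n\le\kappa^{r-p}q^{t_r-n}.$$

By (6), $\delta_n(V,U^p)\le\kappa^m\sum_{r=1}^mq^{|n-t_r|}$. Now (5) yields (3). ∎

### 3.5 Proof of (4)

Put $\Gamma=\kappa^{m_*+2}\ge8$. Angles are at most $\pi/2$, so (3) implies
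$$\angle(V_n,Z_n)\le\frac\pi2\sum_{r=0}^m\min\big(1,\Gamma q^{|n-t_r|-1}\big).$$
For $J=\lceil\log\Gamma/(1-q)\rceil$ we have $\Gamma q^J\le1$. Therefore
$$\sum_{j\in\mathbb Z}\min\big(1,\Gamma q^{|j|-1}\big)\le1+2J+\frac2{1-q}\le\frac{5+2\log\Gamma}{1-q}\le\frac{4.5\log\Gamma}{1-q}.$$
Multiplying by $\frac\pi2(m_*+1)$ gives (4). ∎

## 4. Proof of Theorem 2

Let $V$ and $Z$ satisfy (4). We have $Z_{j+1}=A_jZ_j$ for all but at most $m_*$ values of $j$. The triangle inequality thus gives
$$|\Sigma_{k,n}(V)-\Sigma_{k,n}(Z)|\le2\Delta+m_*\frac\pi2\le3\Delta\qquad(0\le k\le n\le N).\tag{13}$$

**(a)** By (13), Theorem 1(a) gives $\max_V\Sigma_{0,N}(V)\le M_N+3\Delta$. Likewise Theorem 1(b) gives $M_N\le\max_V\Sigma_{0,N}(V)+3\Delta$.

**(b)** Apply (a) with $K=K_N$. Then $\Delta=o(N)$, which proves both formulas.

Next fix $V$, and let $G_0$ be as in §3.3. Applying (5), (6) and (7) on $[0,n]$ gives
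$$\sin\angle(V_n,\mathcal T(V)_n)\le(\ell K_n)^2q^n|G_0|_0.$$
The right side is summable in $n$. Hence $\Sigma_{k,n}(V)-\Sigma_{k,n}(\mathcal T(V))$ is bounded uniformly in $k$ and $n$. So the four outer values reduce.

Finally, $b_n(V)=\inf_k\Sigma_{k,k+n}(V)$ is superadditive in $n$. By Fekete's lemma, $b_n(V)/n\le\lim_jb_j(V)/j$ for every $n$. This gives $\Theta^-_{\rm in}(\mathcal X)\le\Theta^-_{\rm out}(\mathcal X)$ for every $\mathcal X$. The reverse inequality is immediate. So these two values always coincide, and $\Theta^-_{\rm in}$ reduces too.

**(c)** Put $\Theta=\Theta^+_{\rm in}(\mathcal D)$. By its definition, for each $\varepsilon>0$ there is $c_\varepsilon$ such that
$$\Sigma_{k,n}(U)\le(n-k)(\Theta+\varepsilon)+c_\varepsilon\qquad(U\in\mathcal D,\ 0\le k\le n).\tag{14}$$
Given $V$, take $Z$ from Theorem 1(a) with $N=\infty$. Apply (14) to each of its at most $m_*+1$ pieces, and then use (13):
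$$\Sigma_{k,n}(V)\le(n-k)(\Theta+\varepsilon)+(m_*+1)c_\varepsilon+3\Delta.$$
Thus $\Theta^+_{\rm in}(\mathcal G)\le\Theta$. The reverse inequality is trivial.

**(d)** Put $\theta=\theta^+_{\rm in}(\mathcal D)$ and
$$e_N=\sup_{U\in\mathcal D}\ \max_{0\le k\le n\le N}\big(\Sigma_{k,n}(U)-(n-k)\theta\big).$$
Summing over the pieces of a broken trace orbit gives $M_N\le N\theta+(m_*+1)e_N$. By (b), it suffices to show that $e_N=o(N)$.

Under the first condition this follows from (14), which holds for any splitting. Under the second, $\Sigma_{0,n}(U)=n\theta_U+o(n)$ uniformly in $U$, with $\theta_U\le\theta$. Then $e_N=o(N)$ follows from $\Sigma_{k,n}=\Sigma_{0,n}-\Sigma_{0,k}$. ∎

### Consequences and remarks

**Computing inner values.** Suppose all $W^i$ are lines. The trace spaces are $W^I=\bigoplus_{i\in I}W^i$ with $|I|=s$. Write $J\preceq I$ if $W^I$ is reached from $W^J$ by zero or more exchanges. Then $M_N=\max_I\mu_N(I)$, where
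$$\mu_0(I)=0,\qquad\mu_{n+1}(I)=\max_{J\preceq I}\mu_n(J)+\angle(W^I_n,W^I_{n+1}).$$
Given the bundles, this recursion on $\binom ds$ states has cost linear in $N$. For a dominated splitting it determines $\max_{V\in\mathcal G}\frac1N\Sigma_{0,N}(V)$ to within $3\Delta/N$.

**Continuous time.** The proof of Theorem 2 applies, with other constants, to sums $\sum_jf_j(V_j)$ in which the functions $f_j\ge0$ on $\mathcal G$ are uniformly bounded and uniformly Lipschitz. For $\dot u=A(t)u$ with $A$ bounded and continuous, take
$$f_j(X)=\int_j^{j+1}\big\|(I-Q_{\Phi(t,j)X})A(t)Q_{\Phi(t,j)X}\big\|\,dt.$$
This gives Theorem 2 for the continuous-time angular values of [3].

**Part (c) fails for tempered splittings.** Let $A_n=\operatorname{diag}(1,-1)$ for $n\in\bigcup_{p\ge1}[p^3,p^3+p)$, and let $A_n=\operatorname{diag}(2,1)$ otherwise. The system is regular. Its two trace lines are fixed, so $\Theta^+_{\rm in}(\mathcal D)=0$. But the line that equals $\mathbb R(1,1)$ at time $p^3$ turns by $\pi/2$ in each of the next $p$ steps. So $\Theta^+_{\rm in}(\mathcal G)=\pi/2$.

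## 5. Proof of Theorem 3

We use the inner products of §3.1 and inequality (5), which requires only (1). Let $\|A_n^{\pm1}\|\le C_A$ with $C_A\ge2$. We may assume $B\ge1$.

Since $D_{ij}\le D_{i,i+1}\cdots D_{j-1,j}$, it suffices to prove (2) for $j=i+1$. Fix $i<\ell$ and $k\le n$.

**Step 1: a scalar sequence.** In each $W^a$ choose a basis that is orthogonal for both $\langle\cdot,\cdot\rangle_k$ and $\langle\cdot,\cdot\rangle_n$. Let $x$ be the basis vector of $W^{i+1}$ that maximizes $|x|_n/|x|_k$. Let $y$ be the basis vector of $W^i$ that maximizes $|y|_k/|y|_n$. Let $H$ be spanned by any $s-1$ of the other $d-2$ basis vectors. With $\operatorname{dist}_t$ the distance for $|\cdot|_t$, put
$$u_t=\log\frac{\operatorname{dist}_t(y,H)}{\operatorname{dist}_t(x,H)}\qquad(t\ge0).$$
Then
$$D_{i,i+1}(k,n)=e^{u_k-u_n},\qquad|u_{t+1}-u_t|\le\beta:=2\log C_A.$$

**Step 2: using the hypothesis.** For any subspace $V$, let $w_t(V)=\operatorname{tr}\big(Q_{V,t}\sum_aaP_a\big)$, where $Q_{V,t}$ is the orthogonal projection for $\langle\cdot,\cdot\rangle_t$. On graded spaces $w_t=w$. On $\mathcal G$,
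$$|w_t(V)-w_t(V')|\le d\ell\,\delta_t(V,V')\le d\ell\kappa\,\angle(V_t,V'_t).$$
For $c\in\mathbb R$, let $V^c=H\oplus\mathbb R(y+e^cx)$. Projecting $x$ and $y$ orthogonally off $H$ gives
$$w_t(V^c)=w(H)+i+1-g_t,\qquad g_t=\frac1{1+e^{2(c-u_t)}}.$$
The weight does not increase along a broken trace orbit. Applying the hypothesis to $V^c$ therefore gives a nondecreasing integer sequence $(z_t)$, depending on $c$, with
$$\sum_{t\ge0}|g_t-z_t|\le B':=d\ell\kappa B.\tag{15}$$

**Step 3: the sequence $u$ spends bounded time near each level.** If $|u_t-c|\le1$, then $\frac19\le g_t\le\frac89$. By (15), any interval of length $2$ contains $u_t$ for at most $9B'$ values of $t$.

**Step 4: the sequence $u$ has bounded drops.** Let $p=\lceil2B'\rceil$ and $\rho=2\beta p$. We claim that $u_b\ge u_a-\rho$ whenever $a\le b$.

Suppose not, and take $c=(u_a+u_b)/2$. Then $b-a>2p$. Moreover $g_t\ge\frac12$ on $[a,a+p]$, and $g_t\le\frac12$ on $[b-p,b]$. By monotonicity, either $z_t\le0$ throughout the first interval, or $z_t\ge1$ throughout the second. In both cases the sum in (15) is at least $(p+1)/2>B'$, a contradiction.

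**Step 5: conclusion.** By Step 4, all $u_t$ with $k\le t\le n$ lie in $[u_k-\rho,\,u_n+\rho]$. Cover this interval by intervals of length $2$. Step 3 gives
$$n-k\le9B'\Big(\frac{u_n-u_k}2+\rho+1\Big).$$
Hence
$$D_{i,i+1}(k,n)\le e^{2\rho+2}\,e^{-2(n-k)/(9B')}.$$
The constants do not depend on $k$ or $n$. ∎

## 6. Proof of Theorem 4

Let $e_1,\dots,e_d$ be the standard basis, and let $W^i=\operatorname{span}\{e_a:\iota(a)=i\}$. For $|I|=s$, let $E_I=\operatorname{span}\{e_a:a\in I\}$. Put $p=s(d-s)$.

**A chain of maximal length.** If $w(E_I)$ is not minimal, there are $a\in I$ and $b\notin I$ with $\iota(b)<\iota(a)$. Choose such a pair with the smallest difference. That difference is $1$, since an index of intermediate level would give a closer pair, whether or not it lies in $I$. Replacing $a$ by $b$ is an exchange that lowers the weight by exactly one. Starting from the maximal weight, we obtain a chain
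$$E_{I_0}\to E_{I_1}\to\dots\to E_{I_{m_*}}.$$

**The system.** Divide time into consecutive epochs $\nu=1,2,\dots$. Epoch $\nu$ consists of an idle phase followed by phases $r=0,\dots,m_*$. Each of these $m_*+2$ phases has length $L_\nu=2p\,\nu!$. The total length of the earlier epochs is $o(L_\nu)$.

Fix $0<\varepsilon<\frac12$. Let $B_n$ be the identity for even $n$ and throughout the idle phases. At the odd times of phase $r$, let $B_n$ run cyclically through the $p$ matrices
$$\mathrm{Id}+\varepsilon e_be_a^\top,\qquad a\in I_r,\quad b\notin I_r.$$
Put $\Lambda=\operatorname{diag}(2^{-\iota(a)})$ and $A_n=B_{n+1}\Lambda B_n^{-1}$. Then $\Phi(n,k)=B_n\Lambda^{n-k}B_k^{-1}$, with $B_n^{\pm1}$ bounded. So the dichotomy spectrum is $\{2^{-1},\dots,2^{-\ell}\}$, with bundles $B_nW^i$. Every trace space satisfies $U_n=B_nU$.

**Angles along trace spaces.** The distance formula for $\sin\angle$ gives, uniformly in $U\in\mathcal G$,
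$$\angle\big(U,(\mathrm{Id}+\varepsilon e_be_a^\top)U\big)=\varepsilon\,\gamma_{ab}(U)+O(\varepsilon^2),\qquad\gamma_{ab}(U)=\|Q_Ue_a\|\,\|Q_{U^\perp}e_b\|\in[0,1].$$
For even $n$ and $U\in\mathcal D$, both $\angle(U_n,U_{n+1})$ and $\angle(U_{n+1},U_{n+2})$ equal $\angle(U,B_{n+1}U)$. Therefore, uniformly in $Z$ and $N$,
$$\Sigma_{0,N}(Z)=\varepsilon\Psi_N(Z)+O(\varepsilon^2N).\tag{16}$$
Here $\Psi_N(Z)$ is the sum over $n<N$ of the corresponding numbers $\gamma_{ab}(U^{r(n)})$, with zero at idle times. It depends on the chain and the times of $Z$, but not on $\varepsilon$.

The mean of $\gamma_{ab}(U)$ over $a\in I_r$, $b\notin I_r$ equals $1$ exactly when $U=E_{I_r}$. The trace spaces whose weight differs from $w(E_{I_r})$ form a compact set. Hence there is $\eta\in(0,1)$, independent of $r$ and $\varepsilon$, such that the mean is at most $1-\eta$ on that set.

**With $m_*$ exchanges.** Let $N$ be the end of epoch $\nu$. The broken trace orbit that follows $E_{I_r}$ during phase $r$ of this epoch has $\Psi_N\ge(m_*+1)L_\nu$. By (16) and Theorem 2(b),
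$$\theta^+_{\rm in}(\mathcal G)\ge\varepsilon\,\frac{m_*+1}{m_*+2}-O(\varepsilon^2).\tag{17}$$

**With fewer exchanges.** If $Z$ has $m<m_*$, it omits one of the $m_*+1$ weights $w(E_{I_r})$. Divide the corresponding phase of epoch $\nu$ into cycles of length $2p$. All but at most $m_*$ of these cycles contain no exchange. So this phase contributes at most $(1-\eta)L_\nu+2pm_*$ to $\Psi$.

Suppose that $N$ lies $xL_\nu$ steps after the start of epoch $\nu$, with $1\le x\le m_*+2$. Then, uniformly in $x$ and in such $Z$,
$$\frac{\Psi_N(Z)}N\le\frac{\min(x-1,\ m_*+1-\eta)}x+o(1)\le\frac{m_*+1-\eta}{m_*+2-\eta}+o(1)\qquad(\nu\to\infty).$$
During an idle phase, $\Psi_N(Z)/N$ does not exceed its value at the end of the preceding epoch. Thus (16) gives
$$\limsup_{N\to\infty}\frac1N\sup_{Z:\ m<m_*}\Sigma_{0,N}(Z)\le\varepsilon\,\frac{m_*+1-\eta}{m_*+2-\eta}+O(\varepsilon^2).$$
For sufficiently small $\varepsilon$, this is strictly less than the right side of (17). ∎
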